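\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Plog}{\mathcal{P}_{\log}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Gaussian Comparisons by Local Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Gaussian comparison of Aras and Courtade can be realized by local operations on independent copies of a Gaussian source. This extends it to conditional entropies and to constraints on maximal correlation, hypercontractivity and independence, assuming only a logarithmic moment. For long blocks the operations are invertible, so the comparison holds asymptotically under every constraint on dependence. For a single letter it survives bounds on the mutual information between one coordinate and a group, but can fail under bounds between two pairs.
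\end{abstract}

\section{Introduction}

Many sharp entropy inequalities on Euclidean space say that, among inputs of given entropy, Gaussians produce the least entropy at the output of a linear map. The prototypes are the entropy power inequality (EPI) and its extension by Zamir and Feder \cite{ZF}. Aras and Courtade \cite{AC} found a very general statement of this kind. Given random vectors $X_1,\dots,X_k$, linear maps $B_j$ and weights $d_j>0$, there are Gaussians $Z_i$ with $h(Z_i)=h(X_i)$ such that
\begin{align}
\max_X \sum_{j=1}^m d_j h(B_jX)\geq \max_Z\sum_{j=1}^m d_j h(B_jZ), \label{eq:AC}
\end{align}
where the maxima run over couplings whose total correlations obey prescribed upper bounds. This contains the Brunn--Minkowski inequality, the Anantharam--Jog--Nair inequality \cite{AJN} and the forward-reverse Brascamp--Lieb inequalities \cite{CL}. Other work on this family has treated equality cases \cite{ACZ} and versions for restricted classes of functions \cite{Ammari,MNT}.

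The constraints in \eqref{eq:AC} are special, in that Lagrange multipliers turn them into further terms of the objective. One would like to know whether the kind of constraint matters at all. In the best case, every Gaussian coupling $Z$ would be matched by a coupling $X$ with the same dependence structure and with larger output entropies. We show that this is false for one copy of $Z$, and asymptotically true for many copies. For instance, suppose the $X_i$ are real with finite variance, and $Z$ is any nondegenerate Gaussian vector with $h(Z_i)=h(X_i)$. We construct an invertible map that turns $n$ independent copies of $Z_i$ into $n$ independent copies of $X_i$, and depends only on the law of $X_i$. When these maps are applied separately to the $k$ coordinates, no linear image loses entropy per letter as $n\to\infty$. Passing to a single letter gives a version of \eqref{eq:AC} for conditional entropies and for a much larger class of constraints, which need be neither entropic nor convex.

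The results are stated in Section \ref{sec:main}, and the comparisons are proved in Section \ref{sec:proof}. Section \ref{sec:app} applies them to multi-marginal inequalities. Section \ref{sec:limits} contains the counterexamples, and Section \ref{sec:closing} records what remains open.

\section{Main Result}\label{sec:main}

For a Euclidean space $E$, let $\mathcal{P}(E)$ be the set of laws on $E$ with finite entropy and finite second moments, and let $\mathcal{G}(E)$ consist of the centered Gaussians among them. Let $\Plog(E)$ be the larger set of laws with finite entropy and $\EE\log(1+|X|)<\infty$. As in \cite{AC}, we do not always distinguish a random vector from its law, and a law without a density has entropy $-\infty$. If $\EE\log(1+|Y|)<\infty$, the conditional entropy $h(Y|V)$ is well defined in $[-\infty,\infty)$.

Write $E_0=\oplus_{i=1}^kE_i$, and let $\Pi(X_1,\dots,X_k)$ be the set of couplings on $E_0$ of random vectors $X_i$ in $E_i$. For $S\subset\{1,\dots,k\}$, let $\pi_S$ be the projection onto $\oplus_{i\in S}E_i$ and put $X_S=\pi_SX$. Conditioning on $X_\emptyset$ has no effect.

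Let $X,Y$ be random vectors in $E_0$, and let $Y^{(1)},Y^{(2)},\dots$ be independent copies of $Y$. We call $X$ {\bf simulable} from $Y$ if its law lies in the weak closure of the laws of
$$
\Big(f_1\big(Y_1^{(1)},\dots,Y_1^{(n)}\big),\ \dots,\ f_k\big(Y_k^{(1)},\dots,Y_k^{(n)}\big)\Big),\qquad n\geq1,\quad f_i:E_i^n\to E_i \text{ Borel}.
$$
This is non-interactive simulation in the sense of \cite{KA}, with weak convergence in place of total variation. The $k$ parties do not communicate, and they share no randomness beyond the source.

\begin{theorem}\label{thm:main}
To each $\mu\in\Plog(E)$ one can assign $\mu^*\in\mathcal{G}(E)$ with $h(\mu^*)=h(\mu)$ so that the following holds. Let $X_i\sim\mu_i\in\Plog(E_i)$ and $Z_i\sim\mu_i^*$, $1\leq i\leq k$. For every jointly Gaussian $Z\in\Pi(Z_1,\dots,Z_k)$ there is a coupling $X\in\Pi(X_1,\dots,X_k)$, simulable from $Z$, such that
\begin{align}
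h(BX|X_T)\geq h(BZ|Z_T)\label{eq:main}
\end{align}
for all linear maps $B$ on $E_0$ and all $T\subset\{1,\dots,k\}$.
\end{theorem}

To put this in the form \eqref{eq:AC}, we introduce two kinds of constraints. For disjoint sets $S\neq\emptyset$ and $T$, let
$$
I_{S,T}(X):=\sum_{i\in S}h(X_i)-h(X_S|X_T)\in[0,+\infty].
$$
Then $I_S:=I_{S,\emptyset}$ is the $S$-correlation of \cite{AC}, and $I_{\{i\},T}(X)$ is the mutual information $I(X_i;X_T)$. Next, call a set $\mathcal{C}$ of laws on $E_0$ {\bf stable} if it is weakly closed, contains all products of laws on the $E_i$, and contains every law that is simulable from one of its members. Given a stable $\mathcal{C}$ and numbers $\nu(S,T)\in[0,+\infty]$, define
$$
\Pi(X_1,\dots,X_k;\nu,\mathcal{C}):=\big\{X\in\Pi(X_1,\dots,X_k)\cap\mathcal{C}: I_{S,T}(X)\leq\nu(S,T)\text{ for all }S,T\big\}.
$$

\begin{corollary}\label{cor:comparison}
Let $X_i,Z_i$ be as in Theorem \ref{thm:main}. For all weights $d_j>0$, linear maps $B_j:E_0\to E^j$, sets $T_j\subset\{1,\dots,k\}$, bounds $\nu$ and stable classes $\mathcal{C}$,
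\begin{align}
\max_{X\in\Pi(X_1,\dots,X_k;\nu,\mathcal{C})}\sum_{j=1}^md_jh(B_jX|X_{T_j})\geq\max_{Z\in\Pi(Z_1,\dots,Z_k;\nu,\mathcal{C})}\sum_{j=1}^md_jh(B_jZ|Z_{T_j}).\label{eq:comparison}
\end{align}
\end{corollary}
\begin{proof}
Both feasible sets contain the independent coupling. By Lemma \ref{lem:usc} below, they are weakly compact and the maxima are attained. Take a maximizer on the right, and let $Z$ be the centered Gaussian with the same covariance. By the central limit theorem $Z\in\mathcal{C}$. By the maximum entropy bound \eqref{eq:maxent}, $Z$ is feasible and is again a maximizer. Let $X$ be given by Theorem \ref{thm:main}. Then $X\in\mathcal{C}$, and \eqref{eq:main} with $B=\pi_S$ gives $I_{S,T}(X)\leq I_{S,T}(Z)$. So $X$ is feasible, and \eqref{eq:main} compares the objectives term by term.
\end{proof}

\begin{remark}
The main theorem of \cite{AC} is the case where $X_i\in\mathcal{P}(E_i)$, every $T_j$ is empty, $\mathcal{C}$ contains all laws, and $\nu(S,T)=+\infty$ for $T\neq\emptyset$. Our proof does not use that theorem, the EPI, or any Brascamp--Lieb inequality. If $\mu$ is Gaussian, the construction gives its centered translate as $\mu^*$, so \eqref{eq:comparison} is an equality for Gaussian marginals.
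\end{remark}

\begin{example}[Stable classes]\label{ex:stable}
Each of the following conditions defines a stable class, and so does any combination of them. Here $S$ and $T$ are disjoint.
\begin{enumerate}[(i)]
\item $X_S$ and $X_T$ are independent. This class is not convex.
\item The maximal correlation between $X_S$ and $X_T$ is at most a given $\rho$.
\item For given $q_i\geq1$, one has $\EE\prod_if_i(X_i)\leq\prod_i\|f_i(X_i)\|_{q_i}$ for all $f_i\geq0$.
\end{enumerate}
Indeed, these properties are preserved by coordinatewise maps and by taking independent copies \cite{Wit,KA}. They are weakly closed because they can be tested on bounded continuous functions.
\end{example}

As an illustration, consider the interpolation between the EPI and the Brunn--Minkowski inequality in \cite{AC}. There the coupling depends on the coefficients of the sum, and only its mutual information is controlled. For $X$ in $\R^p$, write $\mathsf{N}(X)=e^{2h(X)/p}$.

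\begin{corollary}
Let $X_1,X_2\in\Plog(\R^p)$ and $\rho\in[0,1]$. There is one coupling such that
$$
\mathsf{N}(a_1X_1+a_2X_2)\geq a_1^2\mathsf{N}(X_1)+a_2^2\mathsf{N}(X_2)+2\rho a_1a_2\sqrt{\mathsf{N}(X_1)\mathsf{N}(X_2)}\qquad\text{for all }a_1,a_2\geq0,
$$
which has $I(X_1;X_2)\leq-\frac p2\log(1-\rho^2)$, has maximal correlation at most $\rho$, and satisfies Example \ref{ex:stable}(iii) whenever $(q_1-1)(q_2-1)\geq\rho^2$.
\end{corollary}
\begin{proof}
Let $G_1,G_2$ be jointly Gaussian standard vectors with cross-covariance $\rho\id$. Write $Z_i=A_iG_i$, where $A_1,A_2$ are lower triangular with positive diagonals $(\alpha_s),(\beta_s)$. This coupling has the last three properties, by direct computation and the inequalities of Gebelein and Nelson. The coupling of Theorem \ref{thm:main} inherits them. Apply the chain rule, conditioning each coordinate on the earlier coordinates of $G_1$ and $G_2$, to get
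$$
\mathsf{N}(a_1Z_1+a_2Z_2)\geq2\pi e\prod_{s=1}^p\big(a_1^2\alpha_s^2+a_2^2\beta_s^2+2\rho a_1a_2\alpha_s\beta_s\big)^{1/p}.
$$
Superadditivity of the geometric mean and \eqref{eq:main} finish the proof.
\end{proof}

Theorem \ref{thm:main} comes from a statement about blocks, in which the dependence is preserved exactly. For $\bX=(X^{(1)},\dots,X^{(n)})$ in $E_0^n$, write $B\bX=(BX^{(t)})_{t\leq n}$, and define $\bX_T$ and $\bX_i$ in the same way. An {\bf isomorphism} of probability spaces is a measure-preserving Borel map that has a Borel inverse outside null sets.

\begin{theorem}\label{thm:block}
For each $\mu\in\mathcal{P}(E)$ and $n=2,4,8,\dots$ there is an isomorphism
$$
F_{\mu,n}:\big(E^n,(\mu^*)^{\otimes n}\big)\to\big(E^n,\mu^{\otimes n}\big)
$$
with the following property. Let $\mu_i\in\mathcal{P}(E_i)$, and let $Z$ be a nondegenerate Gaussian vector in $E_0$ with marginals $\mu_i^*$. Let $\bZ$ consist of $n$ independent copies of $Z$, and define $\bX$ by $\bX_i=F_{\mu_i,n}(\bZ_i)$. Then the letters $X^{(1)},\dots,X^{(n)}$ are identically distributed, and for all $B$ and $T$,
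\begin{align}
\liminf_{n\to\infty}\frac1n\,h(B\bX|\bX_T)\geq h(BZ|Z_T).\label{eq:block}
\end{align}
\end{theorem}

The tuples $(\bX_i)_{i\leq k}$ and $(\bZ_i)_{i\leq k}$ differ only by a relabeling of each component. They therefore have the same conditional independences, mutual informations, R\'enyi informations, and so on. In this sense the comparison holds for blocks under every constraint on dependence. For a single letter, Corollary \ref{cor:comparison} permits bounds on $I(X_S;X_T)$ whenever $\min(|S|,|T|)=1$, and the next case already fails.

\begin{theorem}\label{thm:counter}
There are real random variables $X_1,\dots,X_k$, each Gaussian or uniform, weights $d_j>0$ and linear maps $B_j$ for which the following hold, where $Z_i$ are Gaussian with $h(Z_i)=h(X_i)$.
\begin{enumerate}[(i)]
\item Inequality \eqref{eq:AC} is false when both maxima are taken subject to a suitable family of constraints $I(X_S;X_T)\leq\zeta$ with $S,T$ disjoint and $|S|=|T|=2$.
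\item There is a nondegenerate jointly Gaussian $Z\in\Pi(Z_1,\dots,Z_k)$ such that $\sum_jd_jh(B_jX)<\sum_jd_jh(B_jZ)$ for every $X\in\Pi(X_1,\dots,X_k)$ that has the form $(f_i(Z_i))_{i\leq k}$, or that satisfies $I_S(X)=I_S(Z)$ for all $S$.
\end{enumerate}
\end{theorem}

Section \ref{sec:limits} also shows that the logarithmic moment cannot be replaced by any weaker moment, and that one cannot condition on general linear images in \eqref{eq:comparison}.

\section{Proof of the Main Result}\label{sec:proof}

The first subsection collects the tools, each of which concerns a single law. The second combines them to prove Theorem \ref{thm:block}. The third passes to one letter and removes the assumptions of finite variance and nondegeneracy.

\subsection{Preliminaries}

\subsubsection{Semicontinuity and maximum entropy}

Relative entropy $D(\cdot\|\cdot)$ is jointly lower semicontinuous under weak convergence, and hence so is mutual information. This has the following standard consequence.

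\begin{lemma}\label{lem:usc}
If $(Y_s,V_s)\to(Y,V)$ in law and the variables $\log(1+|Y_s|)$ are uniformly integrable, then $\limsup_sh(Y_s|V_s)\leq h(Y|V)$. In particular, for $X_i\in\Plog(E_i)$, the map $X\mapsto h(BX|X_T)$ is upper semicontinuous on the weakly compact set $\Pi(X_1,\dots,X_k)$.
\end{lemma}
\begin{proof}
Let $Y$ take values in $E$, and let $q$ be the probability density proportional to $(1+|y|)^{-\dim(E)-1}$. Then
\begin{align}
h(Y|V)=-\EE\log q(Y)-D\big(\law(Y,V)\,\|\,q\otimes\law(V)\big).\label{eq:q}
\end{align}
The first term converges by uniform integrability, and the relative entropy is lower semicontinuous. For the last claim, use $\log(1+|BX|)\leq\log(1+\|B\|)+\sum_i\log(1+|X_i|)$.
\end{proof}

We also recall that if $(\hat Y,\hat V)$ is Gaussian with the same covariance as $(Y,V)$, and $A$ is the linear regression matrix of $Y$ on $V$, then
\begin{align}
h(Y|V)\leq h(Y-AV)\leq h(\hat Y-A\hat V)=h(\hat Y|\hat V).\label{eq:maxent}
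\end{align}

\subsubsection{Polarization under the Walsh--Hadamard transform}

Let $L=2^\ell$. We order the characters $\chi_0,\dots,\chi_{L-1}$ of the group $\{0,1\}^\ell$ recursively. Start from $\chi_0=1$ at level $0$, and pass from level $\ell$ to level $\ell+1$ by
$$
\chi_{2r}(t,b)=\chi_r(t),\qquad\chi_{2r+1}(t,b)=(-1)^b\chi_r(t),\qquad t\in\{0,1\}^\ell,\ b\in\{0,1\}.
$$
The Walsh--Hadamard transform is the orthogonal map $H$ on $E^L$ given by $(Hx)_r=L^{-1/2}\sum_t\chi_r(t)x_t$. It turns the translation $(x_t)\mapsto(x_{t+a})$ into the sign change $\sigma_a:(u_r)\mapsto(\chi_r(a)u_r)$.

Fix $X\sim\mu\in\mathcal{P}(E)$, and let $U=(U_0,\dots,U_{L-1})$ be the transform of $L$ independent copies of $X$. Since translations permute the copies,
\begin{align}
\law(\sigma_aU)=\law(U)\qquad\text{for all }a\in\{0,1\}^\ell.\label{eq:signs}
\end{align}
With $U_{<r}=(U_0,\dots,U_{r-1})$, define
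$$
\xi_{\ell,r}=U_r-\EE[U_r|U_{<r}],\qquad\lambda_{\ell,r}=\law(\xi_{\ell,r}|U_{<r}),\qquad\Sigma_{\ell,r}=\Cov(\xi_{\ell,r}),\qquad h_{\ell,r}=h(U_r|U_{<r}).
$$
We view $\lambda_{\ell,r}$ as a random point in the space of laws with finite second moments, under the Wasserstein distance $W_2$. For $\omega\in[0,1)$, we write $\lambda_\ell(\omega),\Sigma_\ell(\omega),h_\ell(\omega)$ for the values at $r=\lfloor2^\ell\omega\rfloor$.

The family $(|\xi_{\ell,r}|^2)_{\ell,r}$ is uniformly integrable. To see this, split $X-\EE X$ into a bounded centered part and a centered part of $L^2$ norm at most $\epsilon$. This splits $U_r-\EE U_r$, and then $\xi_{\ell,r}$, into a part bounded in $L^4$ uniformly in $(\ell,r)$ and a part of $L^2$ norm at most $\epsilon$.

The next result uses Ar{\i}kan's entropy martingale \cite{Ar09,Ar21}. For real random variables, convergence of the conditional laws to Gaussians was obtained by Ma, Yao, Yuan and Zhang \cite{MYYZ}. We need it for all of $\mathcal{P}(E)$, together with the identity \eqref{eq:szego}, so we give a proof. The way the limit is identified follows Geng and Nair \cite{GN}.

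\begin{proposition}\label{prop:polar}
There is a bounded measurable function $\Sigma$ on $[0,1)$, with values in the positive semidefinite operators on $E$, such that $W_2\big(\lambda_\ell(\omega),N(0,\Sigma(\omega))\big)\to0$ in probability for almost every $\omega$. Moreover,
\begin{align}
h(X)=\frac12\int_0^1\log\det\big(2\pi e\,\Sigma(\omega)\big)\,d\omega.\label{eq:szego}
\end{align}
In particular, $\Sigma$ is positive definite almost everywhere and $\log\det\Sigma$ is integrable.
\end{proposition}
\begin{proof}
Let $(\xi',V')$ and $(\xi'',V'')$ be independent copies of $(\xi_{\ell,r},U_{<r})$. Put $\xi^\pm=(\xi'\pm\xi'')/\sqrt2$ and $V=(V',V'')$. At level $\ell+1$, the entries $2r$ and $2r+1$ of the transform are the normalized sum and difference of two independent copies of $U_r$. The entries before them are an invertible linear function of $V$. Hence
$$
h_{\ell+1,2r}=h(\xi^+|V),\qquad h_{\ell+1,2r+1}=h(\xi^-|\xi^+,V),\qquad\Sigma_{\ell+1,2r+1}\leq\Sigma_{\ell+1,2r}=\Sigma_{\ell,r}.
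$$
So $\Sigma_\ell(\omega)$ decreases to a limit $\Sigma(\omega)\leq\Cov(X)$. Also $h_{\ell+1,2r}+h_{\ell+1,2r+1}=2h_{\ell,r}$, and
\begin{align}
h_\ell\leq\tfrac12\log\det(2\pi e\,\Sigma_\ell)\leq\tfrac12\log\det(2\pi e\Cov(X)).\label{eq:hupper}
\end{align}
Thus all $h_{\ell,r}$ are finite, and $(h_\ell)$ is a dyadic martingale with mean $h(X)$ that is bounded above. It converges to a finite limit almost everywhere. Fix $\omega>0$ at which it does.

For large $\ell$ the index $r=\lfloor2^\ell\omega\rfloor$ is nonzero, so $\chi_r(a)=-1$ for some $a$. By \eqref{eq:signs}, the random law $\lambda_{\ell,r}$ then has the same distribution as its reflection through the origin. It follows that $h(\xi^-|V)=h(\xi^+|V)$, and therefore
\begin{align}
I(\xi^+;\xi^-|V)=h_{\ell+1,2r}-h_{\ell+1,2r+1}=2|h_{\ell+1}(\omega)-h_\ell(\omega)|\longrightarrow0.\label{eq:MIzero}
\end{align}
For independent $A\sim\alpha$ and $A'\sim\alpha'$, let $J(\alpha,\alpha')=I(A+A';A-A')$. This function is nonnegative and weakly lower semicontinuous. The left side of \eqref{eq:MIzero} is its expectation at two independent copies of $\lambda_\ell(\omega)$.

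By uniform integrability, there is a continuous superlinear $\Psi\geq0$ with $\sup_{\ell,r}\EE\Psi(|\xi_{\ell,r}|^2)<\infty$. The sublevel sets of $\alpha\mapsto\int\Psi(|x|^2)\,d\alpha$ are $W_2$-compact, so the distributions of the $\lambda_\ell(\omega)$ are tight. Let $\lambda,\lambda'$ be independent samples from a subsequential limit. They are centered, and \eqref{eq:MIzero} gives $J(\lambda,\lambda')=0$ almost surely. The Kac--Bernstein theorem says that independent random vectors whose sum and difference are independent are Gaussian, possibly degenerate, with equal covariances. So $\lambda=\lambda'$ almost surely, and by independence $\lambda$ is a nonrandom Gaussian law. Uniform integrability identifies its covariance as $\lim_\ell\Sigma_\ell(\omega)=\Sigma(\omega)$. This proves the convergence.

Integrating \eqref{eq:hupper} and using monotone convergence gives ``$\leq$'' in \eqref{eq:szego}. For the converse, add independent noise with law $\gamma_\epsilon=N(0,\epsilon\id)$ to each copy of $X$. This adds independent noise with the same law to each $U_r$. Apply the chain rule, and condition further on the earlier noise variables, to obtain
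$$
h(\mu*\gamma_\epsilon)\geq\int_0^1\EE\,h\big(\lambda_\ell(\omega)*\gamma_\epsilon\big)\,d\omega.
$$
The function $\alpha\mapsto h(\alpha*\gamma_\epsilon)-h(\gamma_\epsilon)$ is a mutual information, so it is nonnegative and weakly lower semicontinuous. Fatou's lemma gives $h(\mu*\gamma_\epsilon)\geq\frac12\int_0^1\log\det\big(2\pi e(\Sigma+\epsilon\id)\big)\,d\omega$. Let $\epsilon\to0$ and use Lemma \ref{lem:usc}.
\end{proof}

\subsubsection{Spectral factorization}

We use the matrix form of Szeg\H{o}'s theorem, due to Wiener and Masani \cite{WM} and to Helson and Lowdenslager \cite{HL}. For a matrix $A$, the symbol $A^*$ denotes the conjugate transpose.

\begin{theorem}\label{thm:WM}
Let $W$ be a bounded measurable function on the unit circle, positive definite Hermitian almost everywhere, with $\log\det W$ integrable. There is a unique bounded analytic square matrix function $\phi$ on the unit disc such that $\phi\phi^*=W$ almost everywhere on the circle, $\phi(0)$ is positive definite Hermitian, and
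$$
2\log\det\phi(0)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\det W(e^{\ii\theta})\,d\theta.
$$
\end{theorem}

Apply this to $W(e^{\pm\ii\pi\omega})=\Sigma(\omega)$. Since $W$ is real and even, uniqueness gives $\phi(\bar z)=\overline{\phi(z)}$, and so $\phi(0)$ is real. For $\mu\in\mathcal{P}(E)$ we define
$$
\mu^*:=N\big(0,\phi(0)^2\big).
$$
By \eqref{eq:szego}, $h(\mu^*)=h(\mu)$. The matrix $Q(\omega):=\Sigma(\omega)^{-1/2}\phi(e^{\ii\pi\omega})$ is unitary almost everywhere. Let $Q_{\ell,r}$ be a unitary matrix nearest to the average of $Q$ over $[r/L,(r+1)/L)$. These averages converge to $Q$ almost everywhere, so
\begin{align}
\Sigma(\omega)^{1/2}Q_{\ell,\lfloor L\omega\rfloor}\longrightarrow\phi(e^{\ii\pi\omega})\qquad\text{for almost every }\omega.\label{eq:Q}
\end{align}

Analyticity enters through the following form of Jensen's inequality.

\begin{lemma}\label{lem:jensen}
Let $A$ be a bounded analytic function on the disc with values in the $p\times p'$ matrices. Suppose that $A(\bar z)=\overline{A(z)}$ and that $A(0)$ has rank $p$. Then
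$$
\int_0^1\log\det(AA^*)(e^{\ii\pi\omega})\,d\omega\geq\log\det\big(A(0)A(0)^*\big).
$$
\end{lemma}
\begin{proof}
By the symmetry, the left side is the mean of $\log\det(AA^*)$ over the whole circle. The matrix $O=A(0)^*(A(0)A(0)^*)^{-1/2}$ has orthonormal columns. Hence $\det(AA^*)\geq|f|^2$ for the bounded analytic function $f=\det(AO)$. The mean of $\log|f|^2$ is at least $\log|f(0)|^2=\log\det(A(0)A(0)^*)$.
\end{proof}

\subsubsection{Sequential transport}

Let $\gamma$ be the standard Gaussian law on $E$. For a law $\alpha$ with finite second moments, let $\tau_\alpha\in L^2(\gamma;E)$ be the Brenier map, that is, the unique gradient of a convex function that sends $\gamma$ to $\alpha$. We need three standard facts; see \cite{Brenier} and \cite[Cor.~5.23]{Villani}.
\begin{enumerate}[(a)]
\item If $\alpha$ has a density, then $\tau_\alpha$ is an isomorphism.
\item The map $\alpha\mapsto\tau_\alpha$ is continuous from $W_2$ to $L^2(\gamma;E)$. In particular, $\tau_\alpha(g)$ has a version that is jointly Borel in $(\alpha,g)$.
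\item The Brenier map of $N(0,\Sigma)$ is $g\mapsto\Sigma^{1/2}g$, and that of the reflection of $\alpha$ is $g\mapsto-\tau_\alpha(-g)$.
\end{enumerate}
Write $\EE[U_r|U_{<r}]=b_r(U_{<r})$ and $\lambda_{\ell,r}=\kappa_r(U_{<r})$, with $b_r,\kappa_r$ Borel. Define $\Gamma:E^L\to E^L$, $g\mapsto u$, by the recursion
$$
u_r=b_r(u_{<r})+\tau_{\kappa_r(u_{<r})}(g_r),\qquad0\leq r<L.
$$

\begin{lemma}\label{lem:sampler}
Let $g\sim\gamma^{\otimes L}$ and $u=\Gamma(g)$.
\begin{enumerate}[(i)]
\item $\Gamma$ is an isomorphism from $\gamma^{\otimes L}$ to $\law(U)$.
\item For every $a$, we have $\Gamma(\sigma_ag)=\sigma_a\Gamma(g)$ almost surely.
\item For almost every $\omega$, with $r=\lfloor L\omega\rfloor$, we have $\EE|u_r-b_r(u_{<r})-\Sigma(\omega)^{1/2}g_r|^2\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $g_r$ is independent of $u_{<r}$, induction on $r$ shows that $u$ has the law of $U$. The measure $\kappa_r(u_{<r})$ almost surely has a density. By (a), the conditional law of $g_r$ given $u_{\leq r}$ is therefore a point mass, and $g_r=\EE[g_r|u_{\leq r}]$ defines a Borel inverse. This proves (i).

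By \eqref{eq:signs}, for almost every $v$, the law of $U_r$ given $U_{<r}=\sigma_av$ equals the law of $\chi_r(a)U_r$ given $U_{<r}=v$. Claim (ii) follows from (c) by induction on $r$.

The expectation in (iii) equals $\EE\|\tau_{\lambda_\ell(\omega)}-\tau_{N(0,\Sigma(\omega))}\|^2_{L^2(\gamma)}$. The squared norm tends to zero in probability, by Proposition \ref{prop:polar} and (b). It is at most $2\EE[|\xi_{\ell,r}|^2\,|\,U_{<r}]+2\Tr\Sigma(\omega)$, so it is uniformly integrable.
\end{proof}

\subsection{Comparisons for blocks}

Here is the idea. Rioul \cite{Rioul} and Courtade \cite{Courtade} prove inequalities for independent inputs by writing each input as the image of a Gaussian under a triangular map. We do this in the Walsh basis, where the diagonal part of the map is almost linear, with the deterministic gain $\Sigma(\omega)^{1/2}$. These gains vary with $\omega$, and differently for each party. A local unitary rotation changes the gain into the analytic function $\phi$. Analyticity survives linear combinations of the parties' outputs, so Lemma \ref{lem:jensen} applies to every $B$. A related use of unitary rotations, to equalize triangular gains for several users at once, appears in \cite{KLHE}.

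\begin{proof}[Proof of Theorem \ref{thm:block}]
\emph{The maps.} Let $n=2L$, and write a point of $E^n$ as $(z',z'')\in E^L\times E^L$. Define $g',g''\in E^L$ and $F_{\mu,n}$ by
$$
g'_r+\ii g''_r=Q_{\ell,r}\,\phi(0)^{-1}(z'_r+\ii z''_r),\qquad F_{\mu,n}(z',z'')=\big(H^{-1}\Gamma(g'),\,H^{-1}\Gamma(g'')\big).
$$
A unitary matrix acts orthogonally on $E\oplus\ii E$. So $(z',z'')\mapsto(g',g'')$ is a linear isomorphism from $(\mu^*)^{\otimes n}$ to $\gamma^{\otimes n}$. By Lemma \ref{lem:sampler}(i), $F_{\mu,n}$ is an isomorphism onto $\mu^{\otimes n}$.

Now let each party apply its map. From here on, $\Sigma$, $\phi$ and $Q_{\ell,r}$ denote the block-diagonal matrices formed from those of $\mu_1,\dots,\mu_k$. We pair the two half-blocks into vectors in $E_0\oplus\ii E_0$. Entropies and covariances are computed by treating this as a real Euclidean space, and real linear maps act on the two parts separately. With $K=\Cov(Z)$, the source is $(K^{1/2}G_r)_{r<L}$, where the $G_r$ are independent standard Gaussians on this space. The rotated source is
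$$
g_r=g_r'+\ii g_r''=Q_{\ell,r}\,\phi(0)^{-1}K^{1/2}G_r.
$$

\emph{The letters are identically distributed.} The $g_r$ are independent, and the law of each is invariant under multiplication by $-1$ and by $-\ii$. By Lemma \ref{lem:sampler}(ii), multiplying each $g_r$ by $\chi_r(a)$ translates the letters of each half-block by $a$, for all parties at once. So the letters within a half-block have the same law. Multiplying every $g_r$ by $-\ii$ shows that $g'$ and $g''$ have the same law, so the two half-blocks do as well.

\emph{Reduction to $T=\emptyset$.} The relative entropy between a joint law and the product of its marginals is unchanged by isomorphisms of the components. Since $h(\bX_i)=h(\bZ_i)$ for each $i$, it follows that
\begin{align}
h(\bX_T)=n\,h(Z_T)\qquad\text{for every nonempty }T.\label{eq:exact}
\end{align}
These numbers are finite. So \eqref{eq:block} follows from its unconditional case, applied to the map $(B,\pi_T)$. Assume then that $T=\emptyset$. If $B$ is not surjective, the right side of \eqref{eq:block} is $-\infty$. If $B$ is invertible, \eqref{eq:exact} gives equality. In the remaining case, choose $B'$ so that $(B,B')$ is invertible and preserves volume. Then
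\begin{align}
h(B\bX)=n\,h(Z)-h(B'\bX|B\bX).\label{eq:split}
\end{align}

\emph{The entropy estimate.} Let $Y_r\in E_0\oplus\ii E_0$ collect the $r$-th outputs of the $2k$ maps $\Gamma$, so that $Y=(Y_r)_{r<L}$ is the Walsh--Hadamard transform of the two half-blocks of $\bX$. Let $\eta_r$ be obtained from $Y_r$ by subtracting the terms $b_r(\cdot)$, which are functions of $Y_{<r}$. By the chain rule and \eqref{eq:maxent},
\begin{align}
h(B'\bX|B\bX)=h(B'Y|BY)\leq\sum_{r<L}h(B'Y_r|BY_r,Y_{<r})\leq\sum_{r<L}h(B'\eta_r|B\eta_r)\leq\sum_{r<L}\psi(\Cov\eta_r),\label{eq:chain}
\end{align}
where $\psi(C):=h(B'G|BG)$ for $G\sim N(0,C)$ on $E_0\oplus\ii E_0$. The function $\psi$ is continuous at positive definite $C$, and it is bounded above on bounded sets. Moreover $\EE|\eta_r|^2\leq2\sum_i\Tr\Cov(\mu_i)$.

Define the bounded analytic function $M(z)=\phi(z)\phi(0)^{-1}K^{1/2}$, and put $M_\omega=M(e^{\ii\pi\omega})$. Apply Lemma \ref{lem:sampler}(iii) to each party and each half-block. Together with \eqref{eq:Q}, this gives
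$$
\EE|\eta_r-M_\omega G_r|^2\to0,\qquad r=\lfloor L\omega\rfloor,
$$
for almost every $\omega$. The matrix $M_\omega$ is invertible almost everywhere. For a surjective complex matrix $A$, we have $h(AG_r)=\log\det(2\pi e\,AA^*)$, where the determinant is the complex one. Thus \eqref{eq:chain} and the reverse Fatou lemma yield
$$
\limsup_{\ell\to\infty}\frac1L\,h(B'\bX|B\bX)\leq\int_0^1\log\det(2\pi e\,M_\omega M_\omega^*)\,d\omega-\int_0^1\log\det(2\pi e\,BM_\omega M_\omega^*B^*)\,d\omega.
$$
By the determinant identity in Theorem \ref{thm:WM}, the first integral equals $\log\det(2\pi eK)=2h(Z)$. By Lemma \ref{lem:jensen} with $A=BM$, the second is at least $\log\det(2\pi e\,BKB^*)=2h(BZ)$. Since $n=2L$, substitution into \eqref{eq:split} proves \eqref{eq:block}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $\mu_i\in\mathcal{P}(E_i)$ and that $Z$ is nondegenerate. The first letter $X^{(1)}$ of the block in Theorem \ref{thm:block} belongs to $\Pi(X_1,\dots,X_k)$, and its $i$-th component is a function of $\bZ_i$. Because the letters are identically distributed,
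$$
h\big(BX^{(1)}\big|X^{(1)}_T\big)=\frac1n\sum_{t=1}^nh\big(BX^{(t)}\big|X^{(t)}_T\big)\geq\frac1n\,h(B\bX|\bX_T).
$$
Let $X$ be a weak subsequential limit of $X^{(1)}$ as $n\to\infty$. It is simulable from $Z$. By \eqref{eq:block} and Lemma \ref{lem:usc}, it satisfies \eqref{eq:main} for all $B$ and $T$.

Next we define $\mu^*$ for $\mu\in\Plog(E)\setminus\mathcal{P}(E)$. Let $\mu_s$ be $\mu$ conditioned on a centered ball of measure at least $1/2$, with radius tending to infinity as $s\to\infty$. Then $\mu_s\in\mathcal{P}(E)$ and $\mu_s\leq2\mu$. By dominated convergence, $h(\mu_s)\to h(\mu)$. By \eqref{eq:q}, the one-dimensional orthogonal projections of the $\mu_s$ have entropies that are uniformly bounded above. The case just proved, with $k=1$, gives the same bound for the $\mu_s^*$. So the covariances of the $\mu_s^*$ are bounded, and their determinants have a positive limit. Pass to a subsequence, chosen once for each $\mu$, along which they converge, and let $\mu^*=\lim_s\mu_s^*$. Then $\mu^*\in\mathcal{G}(E)$ and $h(\mu^*)=h(\mu)$. For $\mu\in\mathcal{P}(E)$, we simply put $\mu_s=\mu$.

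Now let $\mu_i$ and $Z$ be arbitrary as in the theorem. Let $K_{i,s}$ and $K_i$ be the covariances of $\mu_{i,s}^*$ and $\mu_i^*$, so that $A_s:=\diag(K_{i,s}^{1/2}K_i^{-1/2})\to\id$. Let $\tilde Z$ be the independent coupling of the $Z_i$, independent of $Z$, and set
$$
Z^{[s]}=A_s\big(\sqrt{1-1/s}\,Z+\sqrt{1/s}\,\tilde Z\big).
$$
This is a nondegenerate Gaussian vector with marginals $\mu_{i,s}^*$. The parties can produce it exactly from $k+1$ copies of $Z$, by taking $\tilde Z_i=Z_i^{(i+1)}$. Hence the coupling $X^{[s]}$ of the $\mu_{i,s}$ that the first paragraph associates with $Z^{[s]}$ is simulable from $Z$. Conditioning further on $(Z_T,\tilde Z)$, we find
$$
h\big(BX^{[s]}\big|X^{[s]}_T\big)\geq h\big(BZ^{[s]}\big|Z^{[s]}_T\big)\geq h\big(\sqrt{1-1/s}\,BA_sZ\,\big|\,Z_T\big)\longrightarrow h(BZ|Z_T).
$$
The limit holds by continuity of the determinant, since the conditional covariance of $Z$ given $Z_T$ does not depend on $s$. Because $\mu_{i,s}\leq2\mu_i$, the $X^{[s]}$ are tight and the variables $\log(1+|X^{[s]}|)$ are uniformly integrable. Any weak subsequential limit lies in $\Pi(X_1,\dots,X_k)$ and is simulable from $Z$. It satisfies \eqref{eq:main} by Lemma \ref{lem:usc}. \qed

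\section{Application: conditional multi-marginal inequalities}\label{sec:app}

Fix $c_1,\dots,c_k>0$ together with the data of Corollary \ref{cor:comparison}. Let $D$ be the least constant, possibly infinite, such that
\begin{align}
\sum_{i=1}^kc_ih(X_i)\leq\max_{X\in\Pi(X_1,\dots,X_k;\nu,\mathcal{C})}\sum_{j=1}^md_jh(B_jX|X_{T_j})+D\label{eq:multi}
\end{align}
for all $X_i\in\Plog(E_i)$. Let $D_g$ be the least constant that works for all $X_i\in\mathcal{G}(E_i)$.

\begin{theorem}
We have $D=D_g$. If this constant is finite and some marginals attain equality in \eqref{eq:multi}, then so do some Gaussian marginals.
\end{theorem}
\begin{proof}
Replacing each $\mu_i$ by $\mu_i^*$ preserves the left side of \eqref{eq:multi}. By Corollary \ref{cor:comparison}, it does not increase the maximum.
\end{proof}

Without conditioning and without $\mathcal{C}$, this is the Gaussian saturation result of \cite{AC}, whose extreme cases are those of \cite{AJN} and \cite{CL}. The conditional terms are of a different nature, since they give $h(X_{T_j})$ a negative coefficient. In functional form they lead to mixed norms.

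\begin{corollary}
Let $D_g$ be the constant above for unconstrained couplings, and suppose it is finite. Let $f_i,g_j$ be nonnegative Borel functions with $\|g_j\|:=\sup_v\int_{E^j}g_j(y,v)\,dy<\infty$ and
$$
\prod_{i=1}^kf_i(x_i)^{c_i}\leq\prod_{j=1}^mg_j(B_jx,x_{T_j})^{d_j}\qquad\text{for all }x\in E_0.
$$
Then $\prod_i\big(\int f_i\big)^{c_i}\leq e^{D_g}\prod_j\|g_j\|^{d_j}$.
\end{corollary}
\begin{proof}
By monotone convergence, we may assume each $f_i$ is bounded, with bounded support and positive integral. Let $X_i$ have density proportional to $f_i$, and let $X$ attain the maximum in \eqref{eq:multi}. Each $h(B_jX|X_{T_j})$ is then finite. We have $\EE\log f_i(X_i)=\log\int f_i-h(X_i)$. Jensen's inequality, applied to the ratio of $g_j$ to the conditional density of $B_jX$, gives $\EE\log g_j(B_jX,X_{T_j})\leq\log\|g_j\|-h(B_jX|X_{T_j})$. Take logarithms and expectations in the hypothesis, and use \eqref{eq:multi}.
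\end{proof}

\section{Limits of the comparison}\label{sec:limits}

\subsection{Mutual information between pairs}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $k=2p+1$ with $p\geq2$, and name the coordinates $Y_0,Y_1,\dots,Y_p,V_1,\dots,V_p$. The $Y_i$ are standard Gaussian. The $V_i$ are uniform on $[-a,a]$, where $a=\frac12\sqrt{2\pi e}<3$. All of them have entropy $h_0=\frac12\log(2\pi e)$, so up to irrelevant translations the comparison Gaussians are standard. Put $\rho=1/2$ and $\zeta=-\frac12\log(1-\rho^2)$, and impose the constraints
\begin{align}
I(Y_i,V_i\,;\,Y_0,V_l)\leq\zeta,\qquad1\leq i,l\leq p,\quad i\neq l.\label{eq:pairs}
\end{align}
With $\bar V=\frac1p\sum_iV_i$, define
\begin{align*}
\Phi_0&=\sum_\pm(3\pm\rho)\big[h(3Y_0\pm\bar V)-h_0-\log(3\pm\rho)\big],\\
\Phi_i&=\sum_\pm(1\pm\rho)\big[h(Y_0\pm Y_i)-h_0-\tfrac12\log(2\pm2\rho)\big],\qquad1\leq i\leq p.
\end{align*}
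The objective is $\Phi=\Phi_0+w\sum_{i\geq1}\Phi_i$, with $p$ and $w>0$ to be chosen. Up to an additive constant, it has the form $\sum_jd_jh(B_jX)$.

For Gaussian marginals, consider the coupling $Z^0$ in which $Y_i=V_i=\rho Y_0+\sqrt{1-\rho^2}\,G_i$, with $Y_0,G_1,\dots,G_p$ independent standard Gaussians. It satisfies \eqref{eq:pairs} with equality. It has $\Phi_i=0$ for $i\geq1$ and $\Phi_0\geq0$, so $\Phi(Z^0)\geq0$. We show that $\max\Phi<0$ for the original marginals.

Let $c=\EE Y_0Y_i$. The maximum entropy bound and the inequality $\log t\leq t-1$ give
$$
\Phi_i\leq\frac12\sum_\pm(1\pm\rho)\log\frac{1\pm c}{1\pm\rho}\leq0,
$$
with equality only if $c=\rho$. Suppose a feasible coupling has $\Phi_i=0$ for all $i\geq1$. Then $I(Y_i;Y_0)\geq\zeta$, with equality only if $(Y_0,Y_i)$ is jointly Gaussian. On the other hand, \eqref{eq:pairs} reads
$$
I(Y_i;Y_0)+I(V_i;Y_0|Y_i)+I(Y_i,V_i;V_l|Y_0)\leq\zeta.
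$$
So $(Y_0,Y_i)$ is Gaussian with correlation $\rho$, the chain $V_i-Y_i-Y_0$ is Markov, and the $V_i$ are pairwise independent given $Y_0$. Put $f(y)=\frac1p\sum_i\EE[V_i|Y_i=y]$, and let $G$ be standard Gaussian. Then
$$
\EE|\bar V-\varphi(Y_0)|^2\leq\frac{a^2}p,\qquad\text{where }\varphi(y)=\EE f\big(\rho y+\sqrt{1-\rho^2}\,G\big).
$$
Since $|f|\leq a$, we have $|\varphi|\leq a$ and $|\varphi'|\leq a\rho(1-\rho^2)^{-1/2}\,\EE|G|\leq a$.

We claim that for large $p$ every such coupling has $\Phi_0<0$. Otherwise, by the Arzel\`a--Ascoli theorem, there is a sequence of such couplings with $p\to\infty$ and $\Phi_0\geq0$, along which $(Y_0,\bar V)$ converges in law to $(G,\varphi(G))$ for some bounded $a$-Lipschitz function $\varphi$. The maps $y\mapsto3y\pm\varphi(y)$ are increasing and bi-Lipschitz. So Lemma \ref{lem:usc} and a change of variables give
$$
0\leq\EE\sum_\pm(3\pm\rho)\log\frac{3\pm\varphi'(G)}{3\pm\rho}.
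$$
By $\log t\leq t-1$, the sum is nonpositive and vanishes only where $\varphi'(G)=\rho$. Hence $\varphi'=\rho$ almost everywhere. This contradicts the boundedness of $\varphi$, and proves the claim.

Fix such a $p$. The feasible set is weakly compact, because mutual information is lower semicontinuous. Its subsets $\{\Phi\geq0\}$ are closed by Lemma \ref{lem:usc}, and they decrease as $w$ grows. By the claim, their intersection is empty. So one of them is empty, and for that $w$ we have $\max\Phi<0$. This proves (i).

For (ii), take $Z=\sqrt{1-\epsilon}\,Z^0+\sqrt\epsilon\,\tilde Z$, where $\tilde Z$ is an independent standard Gaussian vector. It is nondegenerate, and it satisfies \eqref{eq:pairs} by data processing. As $\epsilon\to0$ we have $\Phi(Z)\to\Phi(Z^0)\geq0$. So for small $\epsilon$, the value $\Phi(Z)$ exceeds the negative maximum found above. Finally, each $X$ described in (ii) satisfies \eqref{eq:pairs}, either by data processing or by the identity $I(X_S;X_T)=I_{S\cup T}(X)-I_S(X)-I_T(X)$.
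\end{proof}

\subsection{Moments and conditioning}

\begin{example}[The logarithmic moment is optimal]
Let $\theta\geq0$ be nondecreasing with $\theta(s)=o(\log s)$. For $j\geq1$, choose $s_j$ with $\log s_j\geq2^j$ and $\theta(1+s_j)\leq2^{-j}\log s_j$. Let $p_j$ be probabilities proportional to $1/\log s_j$, and let $J_j\subset[0,1]$ be disjoint intervals of length $p_j/s_j$. Take $X$ uniform on $\bigcup_jJ_j\times[0,s_j]$, a set of area one. Then $h(X)=0$ and $\EE\,\theta(|X|)<\infty$, but the first coordinate has entropy $-\sum_jp_j\log s_j=-\infty$. So \eqref{eq:AC} fails with $k=m=1$ and $E_1=\R^2$, for every choice of the Gaussian.
\end{example}

\begin{example}[Conditioning on a sum]
Let $X_1,X_2\in\mathcal{P}(\R)$ be non-Gaussian, and take $\nu\equiv0$, which forces independence. The EPI is then strict, so
$$
h(X_1|X_1+X_2)=h(X_1)+h(X_2)-h(X_1+X_2)<h(Z_1|Z_1+Z_2).
$$
Thus $X_{T_j}$ cannot be replaced by an arbitrary linear image of $X$ in \eqref{eq:comparison}.
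\end{example}

\section{Closing Remarks}\label{sec:closing}

Identity \eqref{eq:szego} expresses the entropy of a random vector as the entropy rate of a stationary Gaussian process, and $\mu^*$ is the law of the innovation of that process. From this point of view, \eqref{eq:AC} and the inequalities it contains are consequences of Jensen's inequality for analytic functions.

Some questions are left open. The coupling in Theorem \ref{thm:main} is a weak limit, and our argument gives no rate in \eqref{eq:block}. Theorem \ref{thm:counter} shows that one copy of the source is not enough, but we do not know whether functions of infinitely many copies can achieve \eqref{eq:main} exactly. We have also not addressed the inequalities of Liu--Viswanath, Geng--Nair and Courtade, which are singled out in \cite{AC} as not evidently covered by \eqref{eq:AC}.

\begin{thebibliography}{99}

\bibitem{Ammari} B.~Ammari. Regularized Brascamp--Lieb inequalities via optimal transport and study of equality cases. arXiv:2603.21267, 2026.

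\bibitem{AJN} V.~Anantharam, V.~Jog and C.~Nair. Unifying the Brascamp--Lieb inequality and the entropy power inequality. arXiv:1901.06619, 2019.

\bibitem{AC} E.~Aras and T.~A.~Courtade. Entropy inequalities and Gaussian comparisons. arXiv:2206.14182, 2022.

\bibitem{ACZ} E.~Aras, T.~A.~Courtade and A.~Zhang. Equality cases in the Anantharam--Jog--Nair inequality. arXiv:2206.11809, 2022.

\bibitem{Ar09} E.~Ar{\i}kan. Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels. \emph{IEEE Trans. Inform. Theory} 55, 2009.

\bibitem{Ar21} E.~Ar{\i}kan. Entropy polarization in butterfly transforms. \emph{Digital Signal Processing} 119, 2021.

\bibitem{Brenier} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.} 44, 1991.

\bibitem{Courtade} T.~A.~Courtade. Transportation proof of an inequality by Anantharam, Jog and Nair. arXiv:1901.10893, 2019.

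\bibitem{CL} T.~A.~Courtade and J.~Liu. Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{J. Geom. Anal.} 31, 2021.

\bibitem{GN} Y.~Geng and C.~Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory} 60, 2014.

\bibitem{HL} H.~Helson and D.~Lowdenslager. Prediction theory and Fourier series in several variables. \emph{Acta Math.} 99, 1958.

\bibitem{KA} S.~Kamath and V.~Anantharam. On non-interactive simulation of joint distributions. \emph{IEEE Trans. Inform. Theory} 62, 2016.

\bibitem{KLHE} A.~Khina, I.~Livni, A.~Hitron and U.~Erez. Joint unitary triangularization for Gaussian multi-user MIMO networks. \emph{IEEE Trans. Inform. Theory} 61, 2015.

\bibitem{MYYZ} Z.-M.~Ma, L.-Q.~Yao, S.~Yuan and H.-Z.~Zhang. Entropic conditional central limit theorem and Hadamard compression. arXiv:2401.11383, 2024.

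\bibitem{MNT} E.~Milman, S.~Nakamura and H.~Tsuji. The Gaussian conjugate Rogers--Shephard inequality. arXiv:2602.07981, 2026.

\bibitem{Rioul} O.~Rioul. Yet another proof of the entropy power inequality. \emph{IEEE Trans. Inform. Theory} 63, 2017.

\bibitem{Villani} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{WM} N.~Wiener and P.~Masani. The prediction theory of multivariate stochastic processes, I and II. \emph{Acta Math.} 98, 1957, and 99, 1958.

\bibitem{Wit} H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} 28, 1975.

\bibitem{ZF} R.~Zamir and M.~Feder. A generalization of the entropy power inequality with applications. \emph{IEEE Trans. Inform. Theory} 39, 1993.

\end{thebibliography}

\end{document}
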